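\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Abar}{\overline{\mathcal A_2^1}}
\newcommand{\Finf}{\mathcal F_{\infty}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Burnside problem for ai-semirings]
{The Burnside problem for varieties of additively idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Sapir's Burnside theorem for additively
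idempotent semirings. Suppose that a variety of finite axiomatic rank
contains no member of an explicit list of finite semirings. Then it is
locally finite if and only if it is periodic, its groups are locally
finite, and some Zimin word is not minimal in the additive order. For
aperiodic varieties the list consists of the six-element semiring
$\Abar$ alone. We also show that the analogue is false without such a
restriction: the laws $x^8\approx x^9$ and $x^8y^8x^8\leq xyx$ have an
infinite four-generated model. Finally, we prove that there are
infinitely many minimal inherently nonfinitely based varieties of
aperiodic ai-semirings, whereas for semigroups there is exactly one. In
particular, an inherently nonfinitely based variety need not contain the
Zimin factor semiring.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

An algebra $(S,+,\cdot)$ is an \emph{additively idempotent semiring}, or
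\emph{ai-semiring}, if its addition is a semilattice operation, its
multiplication is associative, and both distributive laws hold. The
signature has no constants. Putting $a\leq b$ when $a+b=b$ gives an
order compatible with multiplication. For terms $U$ and $V$, we write
$U\leq V$ for the identity $U+V\approx V$.

The \emph{Burnside problem} for a variety $\cV$ asks whether $\cV$ is
locally finite, that is, whether its finitely generated members are
finite. Two conditions are clearly necessary. First, $\cV$ must be
\emph{periodic}: it must satisfy $x^n\approx x^{2n}$ for some $n\geq1$.
Second, the \emph{groups of $\cV$}, meaning the multiplicative subgroups
of its members, must be locally finite. Both conditions hold if $\cV$ is
\emph{aperiodic}, that is, satisfies some identity $x^n\approx x^{n+1}$.
The problem is closely tied to the finite basis problem. A locally
finite variety is \emph{inherently nonfinitely based} (INFB) if no
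finite set of its identities defines a locally finite variety. A variety
has \emph{finite axiomatic rank} if it can be defined by identities in a
bounded number of variables.

For semigroups these questions are governed by the Zimin words
\[
 Z_1=x_1,\qquad Z_{m+1}=Z_mx_{m+1}Z_m .
\]
Sapir~\cite{SapirBurnside} proved that a periodic semigroup variety of
finite axiomatic rank is locally finite if and only if its groups are
locally finite and it satisfies an identity $Z_m\approx W$ with
$W\ne Z_m$. He also proved that, apart from possible varieties of
groups, there is exactly one minimal INFB variety of
semigroups~\cite{SapirINFB}.

For ai-semirings, Gajdo\v{s} and Ku\v{r}il~\cite{GK} reduced the case of
the identity $x^n\approx x$ to groups; see also~\cite{RZV}. Obstructions
to local finiteness involving Zimin words were developed
in~\cite{Dolinka,DGV}, and the strongest is due to Ren, Yue, and
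Zhou~\cite{RYZ}. A word $V$ is \emph{minimal} for $\cV$ if $\cV$
satisfies $W\leq V$ for no word $W\ne V$. Let $\Finf$ consist of the
nonempty factors of the Zimin words and an element $\infty$. Its product
is concatenation when the result is such a factor, its addition is
idempotent, and all other products and sums are $\infty$. By
\cite[Theorems~1.1 and~1.2]{RYZ}, all Zimin words are minimal for $\cV$
if and only if $\Finf\in\cV$; and in that case, for every $k$, some
infinite finitely generated ai-semiring satisfies all identities of
$\cV$ in at most $k$ variables. The same paper shows that $\Finf$
generates a minimal INFB variety. It leaves open whether every INFB
variety contains $\Finf$.

It is natural to expect that $\Finf$ is the only obstruction to local
finiteness besides nonperiodicity and groups. We show that this is true
in the absence of certain finite semirings, and false in general.

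The first of these semirings is $\Abar=\{0,1,a,b,ab,ba\}$, studied
in~\cite{RYZ}. It is the monoid with zero defined by $a^2=aba=a$,
$bab=b$, $b^2=0$, with the additive order
\[
 0<b<ab,ba<1<a .
\]
For a group $\Gamma$, let $\Gamma^\flat=\Gamma\cup\{\infty\}$ be the
ai-semiring in which $\infty$ is a multiplicative zero and any two
distinct elements have sum $\infty$. For $d\geq2$, let $\theta$ generate
a cyclic group $\Gamma$ of order $d$. In the direct product of
$\Gamma^\flat$ and the semiring of Boolean $2\times2$ matrices, take the
subsemiring generated by $(\theta,E_{12})$ and $(\theta^{-1},E_{21})$,
and identify all pairs with first coordinate $\infty$. Denote the result
by $\cC_d$. We call $\Abar,\cC_2,\cC_3,\ldots$ the \emph{exceptional}
semirings. As $\cC_d$ has a subgroup of order $d$, only $\Abar$ can
belong to an aperiodic variety.

\begin{theorem}\label{thm:positive}
Let $\cV$ be a variety of ai-semirings containing no exceptional
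semiring. Then $\cV$ is locally finite provided that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cV$ is periodic;
\item the groups of $\cV$ are locally finite;
\item some Zimin word is not minimal for $\cV$.
\end{enumerate}
If $\cV$ has finite axiomatic rank, these conditions are also necessary.
\end{theorem}

For finitely based aperiodic varieties not containing $\Abar$, this
makes local finiteness decidable (Corollary~\ref{cor:aperiodic}). The
restriction cannot be dropped, even when $Z_2$ is not minimal.

\begin{theorem}\label{thm:example}
There is an infinite four-generated ai-semiring satisfying
\[
 x^8\approx x^9\qquad\text{and}\qquad x^8y^8x^8\leq xyx .
\]
\end{theorem}

Nor can the INFB varieties be described by adding finitely many further
obstructions to $\Finf$.

\begin{theorem}\label{thm:many}
There are infinitely many minimal inherently nonfinitely based varieties
of ai-semirings which are aperiodic and do not contain $\Finf$.
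\end{theorem}

The use of uniformly recurrent words in Theorem~\ref{thm:positive} goes
back to Sapir. The new difficulty is that an inequality can be applied
in one direction only, and we use addition to recover an equality. The
examples are syntactic semirings in the sense of Pol\'ak~\cite{Polak}.
They compare a string with a Toeplitz word and count the errors of one
kind at the finest scale on which an error occurs.

The paper has four sections. The present one ends with notation and two
elementary lemmas. Section~\ref{sec:positive} proves
Theorem~\ref{thm:positive}. Section~\ref{sec:example} constructs the
semirings $\cT_{K,r}$ and proves Theorem~\ref{thm:example}, and
Section~\ref{sec:many} uses them to prove Theorem~\ref{thm:many}. The
proofs of the last two theorems do not depend on
Section~\ref{sec:positive}.

\paragraph{Preliminaries.}
Every term is equivalent to a \emph{polynomial}, that is, a finite
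nonempty sum of nonempty words. Hence a finitely generated ai-semiring
is finite if the words in its generators take only finitely many values.
For an ai-semiring $R$, let $R^1$ be the ai-semiring obtained by
adjoining a multiplicative identity $1$ and the formal sums $1+s$ with
$s\in R$. Then $R$ is a multiplicative ideal of $R^1$. We never assume
that the identities of $R$ hold in $R^1$.

\begin{lemma}\label{lem:regular}
Let $R$ satisfy $x^n\approx x^{2n}$, and let the letters of a finite
alphabet $Y$ be evaluated in $R$. Every nonempty regular language
$L\subseteq Y^*$ has a finite subset whose sum in $R^1$ lies above all
words of $L$.
\end{lemma}
\begin{proof}
Induct on a regular expression. Unions and products are immediate.
Suppose that $F$ is a suitable subset of $L\ne\{\eps\}$, and let
$s\in R$ be the sum of its nonempty words. Every word of $L^*$ lies
below $1+s+\cdots+s^{2n}$, which is a finite sum of words of $L^*$.
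\end{proof}

An \emph{image} of $Z_m$ is a word obtained from it by substituting
nonempty words for the variables. We put $Z_0=\eps$. The \emph{cuts} of
a word $U$ are the $|U|+1$ places before, between, and after its
letters. If the cuts are coloured, an occurrence of an image of $Z_m$ in
$U$ is \emph{monochromatic} when the $2^m$ cuts bounding the images of
the letters of $Z_m$ have the same colour.

\begin{lemma}\label{lem:ramsey}
Fix $m$, $k$, and a finite set of colours. Let $U$ be a sufficiently
long word in $k$ letters, or a sufficiently long Zimin word. For every
colouring of its cuts, $U$ contains a monochromatic image of $Z_m$.
\end{lemma}
\begin{proof}
For $m=1$, take two cuts of the same colour. Suppose that the assertion
for $m$ holds for the words of length $N$, or for $Z_M$. A sufficiently
long $U$ contains two identically coloured copies of one such word,
separated by at least one letter. Choose the same monochromatic image of
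$Z_m$ in both, and send $x_{m+1}$ to the word between these images.
\end{proof}

A right-infinite word is \emph{recurrent} if each of its factors occurs
infinitely often, and \emph{uniformly recurrent} if each occurs with
bounded gaps. Every tail of a recurrent word begins with an image of
$Z_m$, by induction on $m$. We use the standard compactness theorem that
an infinite factor-closed language over a finite alphabet contains all
factors of some uniformly recurrent word; see~\cite{SapirBook}.

\section{Locally finite varieties of ai-semirings}\label{sec:positive}

Until the end of the proof of Theorem~\ref{thm:positive}, the variety
$\cV$ contains no exceptional semiring and satisfies (i)--(iii), and $R$
belongs to $\cV$. Fix laws
\begin{equation}\label{eq:laws}
 x^n\approx x^{2n},\qquad W\leq Z_m\quad(W\ne Z_m)
\end{equation}
of $\cV$. Substituting $x_1^2$ for any other variables, we may assume
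that $W$ involves only $x_1,\ldots,x_m$.

An \emph{alphabet in $R$} is a finite nonempty set whose elements have
been given values in $R$. Words over it then have values in $R^1$, and
we denote a word and its value by the same symbol. A finite nonempty set
of nonempty words is again an alphabet in $R$.

\paragraph{Gradings and absorption.}
Let $Y$ be an alphabet in $R$. A \emph{grading} is a homomorphism $\pi$
from $Y^*$ onto a group $\Gamma$ with the following property: if two
polynomials over $Y$ have the same value, and all words of the first
have the same degree $\pi(w)=\gamma$, then all words of the second have
degree $\gamma$. Thus evaluation in $\Gamma^\flat$ defines a
homomorphism on the subsemiring generated by $Y$. It follows that
$\Gamma$ is a finitely generated group of $\cV$, and so it is finite.
Nonempty words with comparable values have the same degree. Two gradings
combine to a grading with values in the direct product of their groups.
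A grading also induces one on every alphabet consisting of words over
$Y$.

Words of degree $1$ are called \emph{neutral}. They form a regular
language. By Lemma~\ref{lem:regular}, some finite sum $T_Y$ of neutral
words lies above them all. Clearly $1\leq T_Y=T_Y^2$.

The next lemma is the only place where the exceptional semirings are
used.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $Y$ be a graded alphabet in $R$, and put $T=T_Y$. If $v$ and $g$ are
neutral and $v$ contains every letter of $Y$, then $(TvT)^n\leq TgT$.
\end{lemma}
\begin{proof}
Let $S\subseteq R^1$ be the semiring of finite sums of neutral words.
Its greatest element is $T$. Put $z=(TvT)^n$, so that
$z=z^2=TzT\leq TvT$. An \emph{ideal} will mean a downward closed subset
of $S$ which is closed under addition and under multiplication by
elements of $S$.

Suppose that $z\nleq TgT$. By Zorn's lemma, there is an ideal $I$
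containing $g$ and maximal subject to $z\notin I$. Then $v\notin I$. If
$s,t\in S\setminus I$, maximality gives $z\leq TsT+i$ and $z\leq TtT+i'$
for some $i,i'\in I$. Multiplying these inequalities shows that
\begin{equation}\label{eq:prime}
 s,t\in S\setminus I\quad\Longrightarrow\quad sTt\notin I .
\end{equation}
Call a word \emph{good} if it is neutral and lies outside $I$. We claim
that
\begin{equation}\label{eq:splice}
 pq'\text{ and }p'q\text{ good},\quad \pi(p)=\pi(p')
 \quad\Longrightarrow\quad pq\text{ good}.
\end{equation}
Otherwise $pq\in I$. Consider the elements $x=(q+q')z(p+p')$ and $y=qzp$
of $R$. For a nonempty word $w$ in two variables,
\[
 (p+p')\,w(x,y)\,(q+q')=s_0zs_1\cdots zs_k ,
\]
where $s_l=pq$ between two consecutive letters $y$, and every other
$s_l$ lies above $pq'$ or $p'q$. By \eqref{eq:prime}, this product lies
in $I$ exactly when $w$ contains $yy$, that is, when $w(a,b)=0$ in
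$\Abar$. Since $0$ is the least element of $\Abar$, the value of a
polynomial $P(x,y)$ determines whether $P(a,b)=0$. Now an element
$s\in\Abar$ is determined by which of $asa,asb,bsa,bsb$ are zero. Hence
$x\mapsto a$, $y\mapsto b$ extends to a homomorphism from a subsemiring
of $R$ onto $\Abar$. This contradiction proves \eqref{eq:splice}.

For $w\in Y^*$, put
\[
 D(w)=\{\pi(p): p\in Y^*\text{ and }pwq\text{ is good for some }q\in Y^*\}.
\]
Let $w$ act on $\Delta=D(\eps)$ by the partial injection
$\gamma\mapsto\gamma\pi(w)$ with domain $D(w)$. By \eqref{eq:splice},
concatenation of words corresponds to composition of these maps. The
action is transitive: if $pq$ is good, then $p$ takes $1$ to $\pi(p)$
and $q$ takes it back. Each letter occurs in $v$ and so has a nonempty
domain, while $g$ is undefined at $1\in\Delta$. Thus some letter has a
nonempty domain different from $\Delta$.

Choose a word $u$ whose domain $D$ is nonempty and of least size. Then
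$D\ne\Delta$. After appending a word which returns one point of $D$ to
itself, we may assume that $u$ is neutral; by minimality, the domain is
still $D$. Let $w$ take some $\gamma\in D$ to a point outside $D$, and
let $w'$ take that point back. Put
\[
 x=uw,\qquad y=w'u,\qquad \theta=\pi(x)=\pi(y)^{-1},
\]
and let $d\geq2$ be the order of $\theta$. The word $xy$ is defined at
$\gamma$, hence on all of $D$. The word $xu$ is undefined at $\gamma$,
hence everywhere. Therefore $D$ and $D\theta$ are disjoint, $x$ has
domain $D$, and $y$ has domain $D\theta$. In other words, $x$ and $y$
act on these two sets as $E_{12}$ and $E_{21}$.

The value in $R$ of a polynomial $P(x,y)$ determines whether its words
have a common degree $\theta^k$, and determines that degree. In that
case it also determines whether one of its words is defined at a given
point $\delta$. Indeed, this happens exactly when $pP(x,y)q\notin I$ for
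some words $p,q$ of degrees $\delta$ and $(\delta\theta^k)^{-1}$. These
data determine the value of $P$ at the generators of $\cC_d$. So $\cC_d$
is a homomorphic image of a subsemiring of $R$, again a contradiction.
\end{proof}

\paragraph{Words below an idempotent.}
We next construct the grading to which Lemma~\ref{lem:absorb} will be
applied.

\begin{lemma}\label{lem:idempotent}
Suppose that $R$ is generated by an alphabet $X$ and satisfies
\begin{equation}\label{eq:two}
 V(x,y)\leq(xy)^k
\end{equation}
for some $k\geq1$ and some nonempty word $V$ which is not a power of
$xy$. Let $e\in X^+$ contain every letter and have an idempotent value.
Then there are a grading of $X^*$ and words $g,g'$ such that
$eT_Xg\leq e$ and $g'T_Xe\leq e$.
\end{lemma}
\begin{proof}
We first observe that, for $a,b\in R$,
\begin{equation}\label{eq:divisor}
 f=ba\text{ idempotent}\quad\Longrightarrow\quad
 fag\leq f\text{ for some }g\in R^1 .
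\end{equation}
Indeed, $xyVxy\leq(xy)^{k+2}$, and the word on the left begins with
$(xy)^ly$ or $(xy)^lxx$ for some $l\geq1$. In the first case put $x=b$,
$y=a$. In the second, put $x=a$, $y=b$, and multiply by $b$ on the left
and by $a$ on the right.

Let $O$ be the set of all $w\in R^1$ such that $ewg\leq e$ for some
$g\in R^1$. We claim that $sO\subseteq O$ whenever $s$ divides $e$, say
$e=psq$ in $R^1$. Let $ewg\leq e$. The idempotent $f=qeps$ factors as
$qe\cdot(1+wg)eps$. By \eqref{eq:divisor}, $fwg_1\leq f$ for some $g_1$.
Multiplying by $ps$ on the left and by $q$ on the right gives
$epswg_1q\leq e$. Hence
\[
 e=ep\cdot(sq+swg_1q)e ,
\]
and \eqref{eq:divisor} now gives $sw\in O$. As $1\in O$, all products of
divisors of $e$ belong to $O$. These divisors include $e$, $1+e$, and
the letters of $X$.

In the semiring $eRe$, put
\[
 H=\{s: sg\leq e\text{ for some }g\in eRe\}.
\]
This is a multiplicative submonoid which is closed downwards and under
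taking left factors. By the preceding paragraph, it contains $ewe$ and
$ew(1+e)w'e$ for all $w,w'\in X^*$. For $s,t\in H$, write $s\sim t$ if
$s+t\in H$. This relation is reflexive, symmetric, and compatible with
multiplication. Suppose that $s\sim t_i$ for $1\leq i\leq l$. Since
\[
 (e+t_is^{2n-1})s^n=(s+t_i)s^{2n-1}\in H ,
\]
each $e+t_is^{2n-1}$ lies in $H$. The product of these elements,
multiplied by $s$, lies above $(t_1+\cdots+t_l)s^n$. Therefore
\begin{equation}\label{eq:sum}
 s\sim t_1,\ldots,s\sim t_l\quad\Longrightarrow\quad t_1+\cdots+t_l\in H .
\end{equation}
In particular, $\sim$ is transitive. Also $s^n\sim e$, because
$(e+s^n)s^n=s^n\in H$. Thus $H/{\sim}$ is a group of exponent dividing
$n$.

Let $\pi(w)$ be the class of $ewe$. Since $ew(1+e)w'e\in H$, the map
$\pi$ is a homomorphism from $X^*$ onto a subgroup of $H/{\sim}$. If the
words of a polynomial $P$ have a common degree, then $ePe\in H$ by
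\eqref{eq:sum}. Conversely, if $ePe\in H$, then $ewe\sim ePe$ for every
word $w$ of $P$. So $\pi$ is a grading. By \eqref{eq:sum} we have
$eT_Xe\in H$. As every element of $R$ is a sum of words, $eT_Xg\leq e$
for some word $g$.

The hypotheses are symmetric under reversal, so a second grading gives
the other inequality. Combining the two gradings can only decrease
$T_X$, and both inequalities then hold.
\end{proof}

\paragraph{Leaving a recurrent word.}
Let $\xi$ be a recurrent word over an alphabet $Y$ in $R$. A \emph{site}
is a pair $(p,q)$ of words such that $pq$ is a factor of $\xi$. Sites of
the form $(p'p,qq')$ are its \emph{refinements}. The site $(p,q)$
\emph{offers} $w$ if $pwg\leq pq$ for some $g\in R^1$. In that case all
its refinements offer $w$ too.

\begin{lemma}\label{lem:offer}
Let $X$ be an alphabet in $R$, and let $Y\subseteq X^+$ be a finite set
of words which all end with the same image of $Z_m$. Let $\xi$ be a
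recurrent word over $Y$ containing every letter of $Y$. For every finite
$F\subseteq Y^*$, each site has a refinement offering all words of $F$.
\end{lemma}
\begin{proof}
By \eqref{eq:laws}, $Wx_{m+1}Z_m\leq Z_{m+1}$. Neither side is a prefix
of the other, so they begin with $Px_j$ and $Px_i$, respectively, where
$i\ne j$. Put $h=\min\{i,j\}$. Let $Z'$ and $P'$ be obtained from
$Z_{m+1}$ and $P$ by deleting $x_1,\ldots,x_{h-1}$. All words in $Y$ end
with the same image $c$ of $Z_{h-1}$. For any $y_l=t_lc$ with $t_l\in R$
and $h\leq l\leq m+1$, substitution gives
\begin{equation}\label{eq:jump}
 c\,P'(y)\,t_j\,g\leq c\,Z'(y)\qquad\text{for some }g\in R^1 .
\end{equation}

We claim that if one site $(p,q)$ offers $w$, then every site $(p',q')$
has a refinement offering $w$. We may assume that $p$ and $p'$ are
nonempty. Let $(p_0,q_0)$ be $(p,q)$ if $h=j$, and $(p',q')$ if $h=i$.
Let $(p_1,q_1)$ be the other of the two sites. By recurrence, $\xi$ has
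a factor $p_0y_hq_1$ with $y_h\in q_0Y^+p_1$. Moreover, every factor
$p_0uq_1$ extends to a factor $p_0uyuq_1$ with $y\in q_1Y^+p_0$.
Repeating this step, we obtain a factor $p_0Z'(y)$ with
$y_l\in q_1Y^+p_0$ for $l>h$.

In $Z'$ the variable $x_h$ alternates with the others. Hence in this
factor every block $y_j$ begins with $q$ and is preceded by $p$, and
every block $y_i$ begins with $q'$ and is preceded by $p'$. Let
$pwg_0\leq pq$, and replace the prefix $q$ of $y_j$ by $q+wg_0$. This
does not change the value of $p_0Z'(y)$, and it can only increase
$P'(y)$. The word $p_0$ ends with $c$. Applying \eqref{eq:jump} to the
modified elements, we therefore obtain
\[
 p_0P'(y)\,w\,g_1\leq p_0Z'(y)
\]
for the original words $y_l$ and some $g_1\in R^1$. Cutting $p_0Z'(y)$
after $p_0P'(y)$ gives the required refinement of $(p',q')$.

Every site offers $\eps$. Suppose that some site offers $w$, and let
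$a\in Y$. By the claim, a refinement $(pa,q)$ of $(a,\eps)$ offers $w$.
Then $(p,aq)$ offers $aw$. So every word is offered by some site, and it
remains to apply the claim once for each word of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The necessity of (i) and (ii) is clear. For finite axiomatic rank, the
necessity of (iii) is the result of~\cite{RYZ} quoted in the
introduction. We prove sufficiency.

Call a uniformly recurrent word over an alphabet in $R$ a \emph{ray} if
it contains every letter and none of its factors has the same value as a
nonempty proper prefix of that factor. Suppose that $R\in\cV$ is
infinite and generated by a finite set $A$. The shortlex-least
representatives of the products of generators form an infinite
factor-closed language. By compactness, there is a ray over a subset of
$A$. If a tail of a ray is cut into blocks of bounded length, then
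compactness also gives a ray over an alphabet consisting of some of
these blocks. We change the alphabet twice in this way.

First choose the greatest $h\leq m$ for which $W$ has the form
\[
 Z_hx_{i_1}Z_h\cdots x_{i_l}Z_h\qquad(l\geq0,\ i_1,\ldots,i_l>h).
\]
Then $0\leq h<m$. Let $c$ be an image of $Z_h$ occurring in the ray. In
$W\leq Z_m$, give $x_1,\ldots,x_h$ the corresponding values, put
$x_{h+1}=s$, and put all later variables equal to $t$. Multiplication by
$t$ on the right gives $V(cs,ct)\leq(cs\,ct)^k$ for all $s,t\in R$,
where $k=2^{m-h-1}$. By the maximality of $h$, the word $V(x,y)$ is not
a power of $xy$. So the subsemiring $cR$ satisfies \eqref{eq:two}.
Cutting before suitable occurrences of $c$, we obtain a ray over an
alphabet $X\subseteq cA^+$. Replace $R$ by the subsemiring generated by
$X$.

The new ray has a factor $c_1c_2$ in which $c_1$ and $c_2$ are images of
$Z_m$. Cut it between $c_1$ and $c_2$ at occurrences of this factor
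separated by large but bounded distances. We obtain a ray $\xi$ over an
alphabet $Y\subseteq X^+$, each of whose words begins with $c_2$, ends
with $c_1$, and contains every letter of $X$. Put $e=v^n$ for some
$v\in Y$. Take the grading and the words $g,g'$ supplied by
Lemma~\ref{lem:idempotent}. The word $e$ is neutral. Write $T_Y$ as the
sum of a finite set $F$ of neutral words over $Y$, and note that
$T_Y\leq T_X$.

By Lemma~\ref{lem:offer} and its left-right dual, $\xi$ has a site
$(p,q)$ such that
\begin{equation}\label{eq:both}
 p\,we\,g_w\leq pq,\qquad g'_w\,ew\,q\leq pq\qquad(w\in F)
\end{equation}
for some words $g_w,g'_w\in X^*$. The factor $pq$ occurs infinitely
often and the grading group is finite. Hence $\xi$ has a tail
$pt_1t_2\cdots$ in which every $t_l$ is a neutral word in $qY^*p$
containing all letters of $Y$. Replacing $(p,q)$ by its refinement
$(p,t_1)$ and choosing the $t_l$ again, we may assume that $q$ itself is
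neutral and contains all letters of $Y$. Put $z=(T_YqT_Y)^n$.

Let $t=t_1\cdots t_l$ with $l\geq n$. Then $t\leq(qT_Y)^l\leq z$. Write
$t=qt'p$. For $w,w'\in F$, the inequalities \eqref{eq:both} and
Lemma~\ref{lem:idempotent} give
\[
 ptq=(pq)t'(pq)\geq p\,we\,T_X\,u\,T_X\,ew'\,q,
 \qquad u=g\,g_w\,t'\,g'_{w'}\,g' .
\]
In particular $pweuew'q\leq ptq$, so $u$ is neutral. By
Lemma~\ref{lem:absorb} for $X$, we have
$T_XuT_X\geq(T_XqT_X)^n\geq z$. By the same lemma for $Y$, we have
$T_YeT_Y\geq z$. Summing over $w$ and $w'$ and using $z=T_YzT_Y$, we
obtain
\[
 ptq\geq p\,(T_YeT_Y)\,z\,(T_YeT_Y)\,q\geq pzq\geq ptq .
\]
Thus $pt_1\cdots t_{n+1}q$ has the same value as its proper prefix
$pt_1\cdots t_nq$. This is impossible in a ray.
\end{proof}

\begin{corollary}\label{cor:aperiodic}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A locally finite aperiodic variety not containing $\Abar$ is INFB
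if and only if it contains $\Finf$.
\item There is an algorithm which, given a finite set $\Sigma$ of
identities that includes some $x^n\approx x^{n+1}$ and is not satisfied
by $\Abar$, decides whether $\Sigma$ defines a locally finite variety of
ai-semirings.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) A locally finite variety containing $\Finf$ is INFB by~\cite{RYZ}.
If the variety does not contain $\Finf$, it satisfies a nontrivial law
$W\leq Z_m$, a law $x^n\approx x^{n+1}$, and a law failing in $\Abar$.
By Theorem~\ref{thm:positive}, these three laws define a locally finite
variety of ai-semirings.

(2) By Theorem~\ref{thm:positive}, it suffices to decide whether $\Finf$
satisfies $\Sigma$. Let $V_2(i)$ be the largest power of $2$ dividing
$i$. The letters of a Zimin word in positions $i$ and $j$ agree exactly
when $V_2(i)=V_2(j)$. Representing factors by intervals, we obtain a
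first-order interpretation of $\Finf$ in $(\mathbb N,+,V_2)$. The
first-order theory of this structure is decidable~\cite{BHMV}.
\end{proof}

\section{Infinite ai-semirings for which \texorpdfstring{$xyx$}{xyx} is not minimal}
\label{sec:example}

Fix $K\geq4$ and $r=2^s\geq2$. Words over $\{0,\ldots,r-1\}$ will be
called \emph{strings}. Their positions are numbered from $1$, and their
symbols are read modulo $r$.

\paragraph{Layers and tests.}
For $j\geq0$, \emph{layer $j$} of a string is the sequence
$a_1,\ldots,a_\ell$ of its entries in positions
$2^j,3\cdot2^j,5\cdot2^j,\ldots$. The layer is \emph{correct} if it is a
possibly empty power of $01\cdots(r-1)$. The infinite string whose
layers all follow this pattern is a Toeplitz word; for $r=2$ it is the
paperfolding word~\cite{AB}. Symbols that record their own positions are
also a feature of the substitution of Sapir used in~\cite{RYZ}.

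Add the end markers $a_0=-1$ and $a_{\ell+1}=0$. The layer is correct
exactly when $a_t+1=a_{t+1}$ for $0\leq t\leq\ell$. We check this one
binary digit at a time. For $0\leq b<s$, the \emph{test} $(j,b)$ forms,
for each $t$, the pair
\[
 (\text{digit $b$ of }a_t+1,\ \text{digit $b$ of }a_{t+1}),
\]
where digit $0$ is the least significant. A pair of unequal digits is a
\emph{fault}, and a pair $(0,1)$ is a \emph{rise}. The string
\emph{fails} the test if there is a fault. Tests are ordered
lexicographically. Every nonempty string fails some test, since its last
nonempty layer has only one entry. Put
\[
 B=\{w\ne\eps: w\text{ has at least $K$ rises in the first test that it fails}\}.
\]

Let $E$ be the semigroup of nonempty strings of even length whose layer
$0$ is correct. It is generated by its $r^r$ strings of length $2r$.
Since $r$ is even, induction on $j\geq1$ gives
\begin{equation}\label{eq:length}
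 w\in E\text{ has correct layers }0,\ldots,j-1
 \quad\Longrightarrow\quad 2^jr\text{ divides }|w| .
\end{equation}
The finite nonempty subsets of $E$ form an ai-semiring under union and
concatenation. Define a congruence on it by
\[
 P\equiv Q\quad\text{if}\quad
 (pPq\subseteq B\iff pQq\subseteq B)\text{ for all }p,q\in E\cup\{\eps\},
\]
and denote the quotient by $\cT_{K,r}$.

\begin{lemma}\label{lem:infinite}
The ai-semiring $\cT_{K,r}$ is infinite and has $r^r$ generators.
\end{lemma}
\begin{proof}
The generators of $E$ generate $\cT_{K,r}$. For a nonempty string $w$ of
length divisible by $r$, let $\gamma(w)\in E$ have $w$ in its even
positions. The map $\gamma$ respects concatenation and moves layer $j$
to layer $j+1$. Let $u$ have length $2r$, with layer $0$ obtained from
$01\cdots(r-1)$ by changing its first entry to $1$. In the test $(0,0)$,
the string $u^k$ has $2k$ rises, and $uv$ has two rises for every
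$v\in E$. Hence, for $1\leq h<h'$,
\[
 \gamma^h(u)\gamma^{h'}(u)^K\notin B,\qquad
 \gamma^{h'}(u)\gamma^{h'}(u)^K\in B .
\]
So the strings $\gamma^h(u)$ represent distinct elements.
\end{proof}

\paragraph{Reduction to a single test.}
Fix $p,q\in E\cup\{\eps\}$ and, for each variable, a finite nonempty
subset of $E$, whose elements we call the \emph{pieces} for that
variable. An \emph{instance} of a word $U$ of length $k$ is a string
$py_1\cdots y_kq$ in which $y_t$ is a piece for the $t$th letter of $U$.
To prove that $\cT_{K,r}$ satisfies $U\leq V$, we start with an instance
$w\notin B$ of $U$ and must find an instance, outside $B$, of a summand
of $V$. All variables of $V$ will occur in $U$, so we may assume that
every piece is used in $w$.

Let $Y$ be the set of all pieces. The \emph{critical test} is the first
test $(j,b)$ failed by some string of $pY^*q$. Here $j\geq1$. Applying
\eqref{eq:length} to $pq$ and $pyq$ shows that $2^jr$, and hence
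$2^{j+1}$, divides the length of every piece $y$. Thus $y$ contributes
the same nonempty sequence to layer $j$ wherever it is used. Its
\emph{type} is the pair consisting of its \emph{initial bit}, digit $b$
of the first entry, and its \emph{terminal bit}, digit $b$ of the last
entry plus one. Counting the end markers with $p$ and $q$, we likewise
give $p$ a terminal bit and $q$ an initial bit.

The faults of a string in $pY^*q$ in the critical test are now the
\emph{inner} faults of $p$, $q$, and the pieces, together with the
faults at the \emph{seams}. The seam between two neighbours is the pair
formed by the terminal bit of the left one and the initial bit of the
right one. Call such a string \emph{clean} if it has no faults in the
critical test, and \emph{light} if it has fewer than $K$ rises there.
The given instance $w$ is light. Every light string which is not clean
lies outside $B$.

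\begin{lemma}\label{lem:transfer}
Let $U$ and $V$ be words with the same variables. Then $\cT_{K,r}$
satisfies $U\leq V$ if the following conditions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Whenever $U$ has a light instance, so does $V$.
\item If types are assigned to the variables so that there is no fault
between consecutive letters of $V$, then either all variables have one
type $(c,c)$, or there are at least $K+2$ rises between consecutive
letters of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose, for a contradiction, that every light instance of $V$ is clean.
By (a), there is a clean instance $w'$ of $V$. Call a piece \emph{heavy}
if it has at least $K-2$ inner rises. Replacing one piece of $w'$ by a
nonheavy piece for the same variable gives a light, and hence clean,
instance. So nonheavy pieces have no inner faults, and those for a given
variable have a common type. Assign this type to the variable.

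Since $2(K-2)\geq K$, the instance $w$ has at most one occurrence of a
heavy piece. That occurrence affects at most two seams. Hence the
assigned types give at most $K+1$ rises in $U$, and by (b) they all
equal some $(c,c)$. As $w'$ is clean, $p$ and $q$ have no inner faults
and their bits are $c$. If no piece were heavy, all of $pY^*q$ would be
clean, contrary to the choice of the critical test. So $w$ has exactly
one occurrence of a heavy piece. Put this piece into $w'$ in place of
one piece for the same variable. The result has exactly as many rises as
$w$, so it is light and not clean.
\end{proof}

\begin{lemma}\label{lem:delete}
Of two adjacent pieces in a string of $pY^*q$, one can be deleted
without increasing the number of rises.
\end{lemma}
\begin{proof}
Deleting a piece can increase this number only if its left seam is
$(0,0)$ and its right seam is $(1,1)$. Two adjacent pieces share a seam,
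so they cannot both have this property.
\end{proof}

\begin{proposition}\label{prop:laws}
The ai-semiring $\cT_{K,r}$ satisfies $x^{2K}\approx x^{2K+1}$ and
$x^{2K}y^{2K}x^{2K}\leq xyx$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:transfer}. For the two inequalities between
$x^{2K}$ and $x^{2K+1}$, condition (b) holds because $V$ contains $xx$.
Condition (a) for $x^{2K+1}\leq x^{2K}$ follows from
Lemma~\ref{lem:delete}. Conversely, split a light instance of $x^{2K}$
into $K$ pairs of adjacent pieces. Some pair has no inner rises and no
rise at its common seam. Then its left piece has terminal bit $1$, or
its right piece has initial bit $0$. Doubling such a piece creates no
rise, which proves (a) for $x^{2K}\leq x^{2K+1}$.

For the last inequality, (a) again follows from Lemma~\ref{lem:delete}.
In (b), the types of $x$ and $y$ are $(c,c')$ and $(c',c)$. If
$c\ne c'$, one of these variables has type $(1,0)$, and its $2K$th power
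has $2K-1\geq K+2$ rises.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Apply Lemma~\ref{lem:infinite} and Proposition~\ref{prop:laws} to
$\cT_{4,2}$.
\end{proof}

\begin{remark}
The failure of local finiteness here is not detected by nil members.
Suppose that a model of the two laws has a multiplicative zero $0$ and
that all its eighth powers are $0$. Every product of eight elements lies
below the eighth power of their sum, hence below $0$. Every word
containing an image of $xyx$ lies above $0$. So all sufficiently long
words in finitely many generators equal $0$, and the model is locally
finite.
\end{remark}

\section{Minimal inherently nonfinitely based varieties}\label{sec:many}

We now find laws of $\cT_{K,r}$ which express long words as sums of
shorter ones. This way of proving local finiteness was applied to
$\Abar$ in \cite[Section~3]{RYZ}.

\paragraph{A shorter word below a Zimin word.}
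Put
\[
 G_3=x_1x_1x_2x_3x_2x_1,\qquad G_{i+1}=G_ix_{i+1}G_i,\qquad
 W_K=G_{K+2}\,x_{K+3}\,Z_{K+2}.
\]
Thus $W_K$ is obtained from $Z_{K+3}$ by changing the $2^{K-1}$ copies
of $Z_3$ in its left half to $G_3$. No variable occurs more often in
$W_K$ than in $Z_{K+3}$, and $x_1$ occurs less often.

\begin{lemma}\label{lem:short}
The ai-semiring $\cT_{K,r}$ satisfies $W_K\leq Z_{K+3}$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:transfer}. In (b), the variable $x_1$ has a type
$(c,c')$ and all others have type $(c',c)$. If $c\ne c'$, every copy of
$G_3$ has a rise at $x_1x_1$ or at $x_2x_3$, and $2^{K-1}\geq K+2$.

For (a), take a light instance of $W_K$. One of the $2^{K-1}$ copies of
$Z_3$ in the right half is filled by pieces $z_1,\ldots,z_7$ with no
rise inside or between them. Let $Q$ be the set of pieces for $x_1$
without inner rises, so that $z_1,z_7\in Q$. We change the blocks $G_3$
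back to $Z_3$ one at a time, never increasing the number of rises.

Suppose first that $Q$ has a piece with initial bit $0$ and a piece with
terminal bit $1$. Then a piece of $Q$ can be inserted at any seam
without increasing the number of rises: use the first piece at a seam
ending in $0$, and the second otherwise. Delete one of the first two
pieces of the block by Lemma~\ref{lem:delete}, and insert pieces of $Q$
on both sides of the piece for $x_3$.

Otherwise all pieces of $Q$ have the same initial bit, or all have the
same terminal bit. Changing $z_7$ in the first case and $z_1$ in the
second, we may assume that $z_1$ has the least initial bit in $Q$ and
$z_7$ has the greatest terminal bit in $Q$. This creates no rise in
$z_1\cdots z_7$. Replace the whole block by $z_1\cdots z_7$. If a new
rise appears at its left end, the old first piece had a smaller initial
bit than $z_1$. That piece was therefore outside $Q$, and an inner rise
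has disappeared with it. The same argument applies to the right end and
the old last piece.
\end{proof}

\paragraph{Sums of shorter words.}
Let $L\geq4$. For a word $U$ containing an image of $Z_{L+3}$, let
$\rho_L(U)$ be the sum of all words obtained from $U$ by replacing one
factor $\varphi(Z_{L+3})$ by $\varphi(W_L)$, where $\varphi$ is a
nonerasing substitution. Each summand is shorter than $U$ and remains so
after any nonerasing substitution. The law $W_L\leq Z_{L+3}$ implies
$\rho_L(U)\leq U$. We shall prove the reverse inequality in two
situations.

The notion of a seam makes sense for any test $(j,b)$ and any cut of a
string. It is the pair which the test forms from the nearest entries of
layer $j$, or end markers, on the two sides of the cut.

\begin{lemma}\label{lem:harmless}
Let $w\notin B$ be an instance of $U$ whose first failed test is
$(j,b)$. Colour each cut of $U$ by the seam, for this test, of the
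corresponding cut of $w$, and by its position in $w$ modulo $2^jr$. If
$U$ contains a monochromatic image of $Z_{L+4}$, then some summand of
$\rho_L(U)$ has an instance outside $B$.
\end{lemma}
\begin{proof}
Fix a fault of $w$ in the test $(j,b)$. The given image contains two
disjoint monochromatic images of $Z_{L+3}$. Choose one whose part of $w$
does not contain both entries forming the fault. Write this part as
$v_1\cdots v_l$, with one factor for each letter of $Z_{L+3}$. All
$|v_t|$ are positive multiples of $2^jr$. By discarding some of the
$v_t$ and permuting the others, we obtain an instance $w'$ of a summand
of $\rho_L(U)$.

Passing all tests before $(j,b)$ means that $a_t\equiv t-1$ and
$\ell\equiv0$, modulo $r$ in the layers below $j$ and modulo $2^b$ in
layer $j$. The length of the string and the positions of the remaining
symbols are unchanged modulo $2^jr$, so $w'$ passes these tests. Each
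$v_t$ meets layer $j$. Hence all seams in the rearranged part are the
same pair as before, and $w'$ has no more rises than $w$. The chosen
fault lies outside this part or is a seam at one of its ends, so $w'$
still fails $(j,b)$. Therefore $w'\notin B$.
\end{proof}

\begin{lemma}\label{lem:separate}
For every $L\geq4$ there is $M$ such that $\cT_{K,r}$ satisfies
$Z_M\leq\rho_L(Z_M)$ whenever $K\geq2^{L+3}$.
\end{lemma}
\begin{proof}
Choose $M\geq L+4$ by Lemma~\ref{lem:ramsey}, for $Z_{L+4}$ and four
colours. Let $w\notin B$ be an instance of $Z_M$, and let $(j,b)$ be the
critical test. All cuts between pieces have the same position modulo
$2^jr$. If $w$ is not clean, Lemma~\ref{lem:harmless} applies.

Suppose that $w$ is clean. Replace the prefix $Z_{L+3}$ of $Z_M$ by
$W_L$, fill $W_L$ with arbitrary pieces for its variables, and keep the
other pieces of $w$. Every such instance has at most $|W_L|+1<K$ faults,
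so it is enough to find one which is not clean. If all were clean, the
factor $x_1x_1$ of $W_L$ would force all pieces for $x_1$ to have one
type $(c,c)$. Every other piece of the clean instance $w$ lies between
two pieces for $x_1$, and so would have this type too. Then all of
$pY^*q$ would be clean, which is impossible.
\end{proof}

\begin{lemma}\label{lem:long}
For all $K\geq4$ and $k\geq1$ there is $N$ with the following property.
If $r\geq2^{k+1}$, then $\cT_{K,r}$ satisfies $U\leq\rho_K(U)$ for every
word $U$ of length $N$ in $k$ variables.
\end{lemma}
\begin{proof}
Choose $N$ by Lemma~\ref{lem:ramsey}, for $Z_{K+4}$ and
$4(k^{2^k}+2^k)$ colours. Among the instances of $U$ outside $B$, choose
$w$ whose first failed test $(j,b)$ is earliest. By
Lemma~\ref{lem:harmless}, it suffices to show that the cuts of $U$ have
at most $k^{2^k}+2^k$ positions in $w$ modulo $2^jr$.

Let $y$ and $y'$ be the pieces of $w$ at two occurrences of one
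variable, and let $w'$ be obtained by putting $y'$ in place of $y$. We
claim that the layers of $w'$ below $j$ are correct. Otherwise its first
failed test lies in a layer $i<j$. The string $w'$ is a concatenation of
three factors of $w$, of which the first has not moved and the others
have moved by even distances. If a factor has moved by a multiple of
$2^{i+1}$, its entries in layer $i$ are consecutive residues. If not, it
has moved by an odd multiple of $2^{h+1}$ for some $0\leq h<i$. Layer
$h$ is correct in both strings, so this factor cannot meet layer $h$.
Its length is then less than $2^{h+1}$, and it has at most one entry in
layer $i$. Thus faults can occur only at the two junctions and at the
right end. Since $K>3$, we get $w'\notin B$, contrary to the choice of
$w$.

The claim and \eqref{eq:length} give
\begin{equation}\label{eq:samelength}
 |y|\equiv|y'|\pmod{2^jr}.
\end{equation}
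Let $\delta$ be the distance between the starting points of $y$ and $y'$
in $w$. Then
\begin{equation}\label{eq:samestart}
 1\leq h\leq j,\quad |y'|\geq2^h\quad\Longrightarrow\quad 2^hr\mid\delta .
\end{equation}
Indeed, $y'$ meets each layer $i<h$, and these layers are correct in
both $w$ and $w'$. So $2^{i+1}\mid\delta$ implies $2^{i+1}r\mid\delta$.
As $\delta$ and $r$ are even, \eqref{eq:samestart} follows by induction
on $i$.

Now take a factor $U_0$ of $U$ of length $2^k$. Two of its $2^k+1$
prefixes contain every variable with the same parity. Hence $U_0$ has a
nonempty factor in which each variable that occurs does so at least
twice. Let $y'$ be a longest piece of $w$ in that factor, and let
$2^h\leq|y'|<2^{h+1}$. Another piece for the same variable starts at a
distance $\delta$ with $0<\delta<2^{k+h+1}\leq2^hr$. By
\eqref{eq:samestart}, we must have $h>j$. Applying
\eqref{eq:samestart} with $j$ in place of $h$, we see that all
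occurrences of this variable start at the same position modulo $2^jr$.
By \eqref{eq:samelength}, so do all occurrences of $U_0$ in $U$.

Thus the position of a cut modulo $2^jr$ is determined by the next $2^k$
letters of $U$. Only the last $2^k$ cuts are not followed by that many
letters, and the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For $K\geq4$, let $\Sigma_K$ be the set of identities which hold in
$\cT_{K,r}$ for all but finitely many powers $r$ of $2$. Deductions are
finite, so $\Sigma_K$ is the set of all identities of a variety $\cV_K$.
By Proposition~\ref{prop:laws}, this variety is aperiodic and $Z_2$ is
not minimal for it. In particular, $\Finf\notin\cV_K$.

By Lemmas~\ref{lem:short} and~\ref{lem:long}, for each $k$ there is $N$
such that $\cV_K$ satisfies $U\approx\rho_K(U)$ for all words $U$ of
length $N$ in $k$ variables. By induction on length, every word in $k$
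generators is a sum of words of length less than $N$. So $\cV_K$ is
locally finite. Every finite subset of $\Sigma_K$ holds in some
$\cT_{K,r}$, which is infinite and finitely generated. Hence $\cV_K$ is
INFB.

The intersection of a chain of INFB varieties is INFB, since any finite
set of its identities already holds in one member of the chain. By
Zorn's lemma, $\cV_K$ contains a minimal INFB variety $\mathcal M_K$.

Finally, let $L\geq4$ and $K\geq2^{L+3}$. By Lemmas~\ref{lem:short}
and~\ref{lem:separate}, the variety $\cV_L\cap\cV_K$ satisfies
\[
 Z_M\approx\rho_L(Z_M)
\]
for some $M$. Every sufficiently long word over a finite alphabet
contains an image of $Z_M$, and this law turns it into a sum of shorter
words. So the law defines a locally finite variety of ai-semirings, and
$\cV_L\cap\cV_K$ has no INFB subvariety. Therefore
$\mathcal M_L\ne\mathcal M_K$. Taking $K_1=4$ and $K_{i+1}=2^{K_i+3}$,
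we obtain pairwise distinct varieties
$\mathcal M_{K_1},\mathcal M_{K_2},\ldots$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:aperiodic}, every aperiodic minimal INFB variety
other than the one generated by $\Finf$ contains $\Abar$. This applies
to all the varieties $\mathcal M_K$, although $\Abar$ itself is finitely
based~\cite{RYZ}. We have not classified the locally finite varieties
that contain an exceptional semiring, and we do not claim that every
$\cC_d$ is indispensable in Theorem~\ref{thm:positive}.
\end{remark}

\begin{problem}
Is local finiteness decidable for finitely based aperiodic varieties of
ai-semirings that contain $\Abar$?
\end{problem}

\end{document}
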